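# A short proof of long-time existence for quasilinear Klein–Gordon equations with weakly decaying data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou and Yin proved that quadratic quasilinear Klein–Gordon equations with small Sobolev data have global solutions in dimensions $d\ge3$ and solutions of lifespan $e^{\kappa/\varepsilon^2}$ for $d=2$. They also proved that any positive power weight on the data gives global existence and scattering for $d=2$. We give one short proof of all three statements, with less regularity. It rests on a single algebraic identity, uses no paradifferential calculus, and propagates no weighted norm.

## 1. Introduction

Write $\partial=(\partial_t,\nabla)$, $\Lambda=(1-\Delta)^{1/2}$, $L=\partial_t^2-\Delta+1$ and $U=(u,\partial u)$. Repeated Greek indices are summed over $0,\dots,d$ and repeated Latin indices over $1,\dots,d$, always with plus signs. For real $u$, consider

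$$Lu=g^{\mu\nu}(U)\,\partial_\mu\partial_\nu u+g(U),\qquad (u,\partial_tu)|_{t=0}=\varepsilon(u_0,u_1).\tag{1}$$

The coefficients are smooth, with $g^{\mu\nu}=O(|U|)$ and $g=O(|U|^2)$. No null condition is assumed.

**Theorem.** *Let $d\ge2$, let $N\ge[d/2]+9$ be an integer, and let $\|u_0\|_{H^{N+1}}+\|u_1\|_{H^N}\le1$. For $0<\varepsilon<\varepsilon_0$, problem (1) has a unique solution $u\in C([0,T_\varepsilon);H^{N+1})\cap C^1([0,T_\varepsilon);H^N)$, where:*

* *(a) $T_\varepsilon=\infty$ if $d\ge3$;*
* *(b) $T_\varepsilon=e^{\kappa/\varepsilon^2}$ if $d=2$;*
* *(c) $T_\varepsilon=\infty$ if $d=2$ and $\|\langle x\rangle^\alpha\Lambda u_0\|_{L^2}+\|\langle x\rangle^\alpha u_1\|_{L^2}\le1$ for some $\alpha>0$.*

*The constants $\varepsilon_0,\kappa>0$ depend only on $d$, $N$, the equation and, in (c), on $\alpha$. In (a) and (c), $(u,\partial_tu)$ scatters to a free solution in $H^{s+1}\times H^s$ for every $s<N$.*

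### Previous results

For localized data, global existence goes back to Klainerman [10] and Shatah [14] when $d\ge3$; for $d=2$ see Ozawa, Tsutaya and Tsutsumi [12]. For Sobolev data, Delort and Fang [2] proved almost global existence for semilinear equations with a null condition. Schottdorf [13] proved global existence for quadratic nonlinearities without derivatives.

The best result I know for (1) with such data is that of Hou and Yin [5, Theorems 1.1 and 1.2]. They prove (a) and (b) for $N\ge2d+[d/2]+6$, and (c) for $N\ge12$ with scattering in $H^1\times L^2$. Their proof uses Weyl paradifferential calculus, a good unknown involving the square root of the principal symbol, and dyadic resonance analysis. For (c), they also propagate a weighted norm by a case analysis in both space and frequency.

Two recent works are related. Huang, Ifrim and Tataru [6] obtain the lifespan $\varepsilon^{-4}$ for $d=1$ by paradifferential modified energies. Xu and Zhou [16] treat $d=3$ at low regularity using pointwise decay from a Klainerman–Sobolev inequality, which is not available under unweighted hypotheses.

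### What is new

The Theorem contains both theorems of [5], and replaces their $2d+6$ by $9$. The main contribution is the simpler proof.

1. Shatah's normal form is written as one symmetric identity, which is Heron's formula (Lemma 2). In this form, the two terms that lose a derivative in the energy estimate cancel after three integrations by parts. No good unknown is needed.
2. All bounds for the normal form follow from pointwise symbol bounds and Young's inequality on unit cubes (Lemma 1). No frequency decomposition is needed.
3. The three cases follow from the same two inequalities. The weight in (c) is used only to estimate the free evolution of the data.

Several ingredients are borrowed. The denominator $D$ below is the classical one from [12, 14]. Correcting the energy instead of the unknown is the modified energy method; see [7]. Pairing a quartic energy estimate with an $L^2_t$ Strichartz bound is the strategy of Zheng [17] and of [5]. Our function spaces are Wiener amalgams [3], and the use of non-admissible exponents in Duhamel's formula is in the spirit of Kato [9].

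## 2. Preliminaries

Substitute $\partial_t^2u=Lu+\Delta u-u$ on the right of (1) and divide by $1-g^{00}$. For small $U$ the equation becomes

$$Lu=F:=h^{\mu\nu}(U)\,\partial_\mu\partial_\nu u+G(U),\tag{2}$$

with $h^{00}=0$, $h^{\mu\nu}=h^{\nu\mu}=O(|U|)$ and $G=O(|U|^2)$. This is a symmetric hyperbolic system for $U$. We quote three classical facts.

**Local theory** ([8]; [15, Ch. 16]). Since $N>d/2+1$, there is $t_0>0$ such that all sufficiently small data $U(0)\in H^N$ give a unique solution $U\in C([0,t_0];H^N)$. It depends continuously on the data in these norms. It is smooth with values in $H^\infty=\bigcap_sH^s$ if $U(0)\in H^\infty$.

**Moser inequalities** ([15, Ch. 13]). Let $s\ge0$ be an integer and let $\Phi$ be smooth and vanish to order $r\ge1$ at $0$. On $\mathbb R^d$ or on a fixed cube, for $\|f\|_{L^\infty}$ small,
$$\|\Phi(f)\|_{H^s}\lesssim\|f\|_{L^\infty}^{r-1}\|f\|_{H^s}.$$
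On $\mathbb R^d$, for $|\beta|\le s$,
$$\|[\nabla^\beta,h]f\|_{L^2}\lesssim\|\nabla h\|_{L^\infty}\|f\|_{H^{s-1}}+\|h\|_{H^s}\|f\|_{L^\infty}.$$

**Free decay** ([1, 4]; see also [11, Ch. 2]). For $2\le q\le\infty$, $s>(d+2)(\frac12-\frac1q)$ and $|t|\ge1$,
$$\|e^{it\Lambda}\Lambda^{-s}f\|_{L^q}\lesssim|t|^{-d(\frac12-\frac1q)}\|f\|_{L^{q'}}.\tag{3}$$

### Norms and multipliers

Put
$$n=[d/2]+1,\qquad m=n+3,\qquad\text{so that } N\ge m+5.$$
Fix a smooth partition of unity $\chi_j=\chi(\cdot-j)$, $j\in\mathbb Z^d$, with $\chi_j$ supported in $Q_j=j+(-1,1)^d$. For $1\le p\le\infty$, let $X^{s,p}$ be the space with norm
$$\|f\|_{s,p}=\big\|\,\|\chi_jf\|_{H^s}\big\|_{\ell^p_j}.$$
These norms decrease as $p$ increases. For integers $s\ge0$, using $\|f\|_{H^s(Q_j)}$ instead gives an equivalent norm.

For a positive function $W$, write $\sigma\in S(W)$ if $|\partial^\gamma\sigma|\le C_\gamma W$ for all $\gamma$. For $f_i\in H^\infty$, set
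$$\sigma[f_1,\dots,f_l](x)=(2\pi)^{-ld}\int e^{ix\cdot(\xi_1+\dots+\xi_l)}\sigma(\xi_1,\dots,\xi_l)\prod_i\hat f_i(\xi_i)\,d\xi_i .$$

**Lemma 1.** *If $\sigma\in S\big(\langle\xi_1+\dots+\xi_l\rangle^{-s}\prod_i\langle\xi_i\rangle^{s_i}\big)$ and $1/p=\sum_i1/p_i$, then*
$$\|\sigma[f_1,\dots,f_l]\|_{s,p}\lesssim\|f_l\|_{s_l,p_l}\prod_{i<l}\|f_i\|_{s_i+n,p_i}.$$

*Proof.* Let $r_i=s_i+n$ for $i<l$, and $r_l=s_l$. Young's inequality on the Fourier side and $\|\hat f\|_{L^1}\lesssim\|f\|_{H^n}$ give
$$\|\sigma[g_1,\dots,g_l]\|_{H^s}\lesssim\prod_i\|g_i\|_{H^{r_i}}.$$
The same bound holds for every derivative of $\sigma$.

Take $g_i=\chi_{j_i}f_i$. Integration by parts in $\xi_1$ gives
$$(j-j_1)\,\sigma[g_1,\dots]=\sigma[(x-j_1)g_1,\dots]+i(\nabla_{\xi_1}\sigma)[g_1,\dots]-(x-j)\,\sigma[g_1,\dots],$$
and likewise in the other variables. Multiplication by $x-j$ is bounded on Sobolev functions supported in $Q_j$, uniformly in $j$. Iterating therefore gives
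$$\|\chi_j\sigma[g_1,\dots,g_l]\|_{H^s}\lesssim\prod_i\langle j-j_i\rangle^{-d-1}\|\chi_{j_i}f_i\|_{H^{r_i}}.$$
Sum over $j_1,\dots,j_l$ and apply the Hölder and Young inequalities for sequences. ∎

The case $l=1$ shows that $\|f\|_{s,p}\sim\|\Lambda^sf\|_{0,p}$. In particular $X^{s,2}=H^s$.

### Notation for the solution

Until §7, $u$ is an $H^\infty$ solution on $[0,T]$. We set
$$E(t)=\|U(t)\|_{H^N},\qquad A_p(t)=\|U(t)\|_{m,p},\qquad A=A_\infty,$$
and assume $E<\delta_0$ for a small constant $\delta_0$. Implicit constants do not depend on $T$. For $p\ge2$,
$$\|U\|_{W^{3,\infty}}\lesssim A\le A_p\lesssim E.$$

Let $\mathcal O^j_r$ denote any smooth function of $(\nabla^\beta U)_{|\beta|\le j}$ that vanishes to order at least $r$ at the origin. By (2), $F=\mathcal O^1_2$ and $\partial_tU=\mathcal O^1_1$. Hence $\partial\,\mathcal O^j_r=\mathcal O^{j+1}_r$, and
$$\partial^jU=\mathcal O^j_1,\qquad LU=h^{\mu\nu}\partial_\mu\partial_\nu U+\mathcal O^1_2=\mathcal O^2_2.\tag{4}$$
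For $j\le3$ and integers $s\ge0$, Moser's inequality on each cube and Hölder's inequality give
$$\|\mathcal O^j_r\|_{s,p}\lesssim A_q^{\,r-1}\|U\|_{s+j,p_0},\qquad \frac1p=\frac{r-1}q+\frac1{p_0}.\tag{5}$$

## 3. The identity

Define
$$D(\xi,\eta)=3+2\big(|\xi|^2+|\eta|^2+|\xi+\eta|^2\big)+4\big(|\xi|^2|\eta|^2-(\xi\cdot\eta)^2\big).$$
Call a symbol $\sigma(\xi,\eta)$ *regular* if $|\partial_\xi^\beta\partial_\eta^\gamma\sigma|\lesssim\langle\xi\rangle^{-|\beta|}\langle\eta\rangle^{-|\gamma|}$ for all $\beta,\gamma$. The basic example is $\sigma=1$, for which $\sigma[a,v]=av$. Given a regular $\sigma$, put
$$B(a,v)=(\sigma/D)[a,v].$$

**Lemma 2.** *For arbitrary smooth $H^\infty$-valued functions $a(t)$ and $v(t)$,*
$$\sigma[a,v]=L\mathcal N+R-2\,\partial_\lambda J_\lambda,\tag{6}$$
*where*
$$\begin{aligned}\mathcal N&=B(a,v)+2B(\partial_\lambda a,\partial_\lambda v),\\ R&=B(La,v)+B(a,Lv),\\ J_\lambda&=B(La,\partial_\lambda v)+B(\partial_\lambda a,Lv).\end{aligned}$$

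*Proof.* It suffices to compare space-time symbols. Let $p_i=(\tau_i,\xi_i)$, where $p_1,p_2$ are the frequencies of $a,v$ and $p_3=-p_1-p_2$. With the Euclidean scalar product, the claim is
$$\sum_{\rm cyclic}\big(\langle\xi_1\rangle^2-\tau_1^2\big)(1-2p_2\cdot p_3)=D(\xi_1,\xi_2).\tag{7}$$

Let $H(x,y)=\sum_{\rm cyclic}x_1(y_2+y_3-y_1)$. This is a symmetric bilinear form on $\mathbb R^3$. If three vectors $z_i$ sum to zero and $x_i=|z_i|^2$, then Heron's formula reads
$$H(x,x)=4x_1x_2-(x_3-x_1-x_2)^2=4\big(|z_1|^2|z_2|^2-(z_1\cdot z_2)^2\big).$$
Take $x_i=|\xi_i|^2$, $y_i=\tau_i^2$ and $\mathbf 1=(1,1,1)$. Since $-2p_2\cdot p_3=|p_2|^2+|p_3|^2-|p_1|^2$, the left side of (7) equals
$$H(\mathbf 1+x-y,\mathbf 1+x+y)=3+2(x_1+x_2+x_3)+H(x,x)-H(y,y).$$
Here $H(y,y)=0$, because the $\tau_i$ are scalars. The remaining terms are $D$. ∎

The operator $B$ gains two derivatives, and its commutator with a function gains three.

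**Lemma 3.** *For $j=0,1,2$,*
$$\|B(a,v)\|_{H^j}\lesssim\|a\|_{n,\infty}\|v\|_{H^{j-2}}.\tag{8}$$
*Moreover,*
$$\|B(a,hv)-hB(a,v)\|_{H^2}\lesssim\|a\|_{n+1,\infty}\|h\|_{n+2,\infty}\|v\|_{H^{-1}}.\tag{9}$$
*For $s\ge0$ and $\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}$,*
$$\|B(a,v)\|_{s+2,p}\lesssim\|a\|_{n,p_1}\|v\|_{s,p_2}+\|a\|_{s,p_3}\|v\|_{n,p_4}.\tag{10}$$

*Proof.* Let $k=\sigma/D$ and $M=1+|\xi|+|\eta|$, so that $M\lesssim D^{1/2}$. The polynomial $D$ is a positive linear combination of the squares of
$$1,\quad \xi_i,\quad \eta_i,\quad \xi_i+\eta_i,\quad \xi_i\eta_j-\xi_j\eta_i.$$
Each of these lies in $S(D^{1/2})$ and has $\eta$-gradient in $S(\langle\xi\rangle)$. Thus $D\in S(D)$, $1/D\in S(1/D)$ and $\nabla_\eta D\in S(\langle\xi\rangle D^{1/2})$. Since also $M\lesssim\langle\xi\rangle\langle\eta\rangle$, we get
$$k\in S(M^{-2}),\qquad \nabla_\eta k\in S(\langle\xi\rangle M^{-3}).\tag{11}$$

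Lemma 1 now gives (8). For (10), write $k=\tilde k\langle\eta\rangle^s+\tilde k\langle\xi\rangle^s$, where $\tilde k=k/(\langle\xi\rangle^s+\langle\eta\rangle^s)\in S(\langle\xi+\eta\rangle^{-s-2})$. Apply Lemma 1 to each term.

The operator in (9) has symbol $c=k(\xi,\eta+\zeta)-k(\xi,\eta)$, where $\zeta$ is the frequency of $h$. By Lemma 1, it suffices to show
$$|\partial^\gamma c|\lesssim\langle\xi\rangle\langle\zeta\rangle^2\langle\eta\rangle^{-1}\langle\xi+\zeta+\eta\rangle^{-2}.$$
If $|\zeta|\le M/2$, write $c=\int_0^1\zeta\cdot\nabla_\eta k(\xi,\eta+r\zeta)\,dr$. Then (11) gives $|\partial^\gamma c|\lesssim\langle\zeta\rangle\langle\xi\rangle M^{-3}$, which is enough.

If $|\zeta|>M/2$, then (11) gives $|\partial^\gamma c|\lesssim\langle\xi+\zeta+\eta\rangle^{-2}+\langle\eta\rangle^{-2}$. This is also enough, because now $\langle\eta\rangle+\langle\xi+\zeta+\eta\rangle\lesssim\langle\zeta\rangle$. ∎

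## 4. The energy estimate

**Proposition 4.** $\displaystyle E(t)^2\lesssim E(0)^2+\int_0^tA^2E^2\,ds.$

*Proof.* For functions of time, write $X\equiv Y$ if
$$X-Y=\frac d{dt}O(AE^2)+O(A^2E^2).$$
With $z=\nabla^\beta u$, the usual energy is
$$\mathcal E=\frac12\sum_{|\beta|\le N}\int\big(z^2+|\partial z|^2+h^{ij}\partial_iz\,\partial_jz\big)\,dx\sim E^2.$$
Since $AE^2\lesssim\delta_0E^2$, it suffices to prove $\mathcal E'\equiv0$.

**Step 1: the cubic terms.** Equation (2) and integration by parts give
$$\mathcal E'=\sum_{|\beta|\le N}\int\Big([\nabla^\beta,h^{\mu\nu}]\partial_\mu\partial_\nu u+\nabla^\beta G-(\partial_ih^{i\nu})\partial_\nu z\Big)\partial_tz+\frac12(\partial_th^{ij})\,\partial_iz\,\partial_jz\;dx.$$
Replace $h$ and $\partial h=\mathcal O^1_1$ by their linear parts, and $G$ by its quadratic part. By the Moser inequalities, the error is $O(A^2E^2)$. By Leibniz' rule, what remains is a linear combination of integrals
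$$\int\nabla^{\beta_1}U\,\nabla^{\beta_2}U\,\nabla^{\beta_3}U\,dx,\qquad|\beta_i|\le N,\quad|\beta_1|+|\beta_2|\le N+1,$$
where each $U$ stands for one component.

We next move all but one derivative off one factor. Let $P=(i\xi)^{\beta_1}(i\eta)^{\beta_2}$. Let $P_1,P_2,\dots$ list the monomials of this form in which one multi-index has length at most $1$ and the other at most $N$. Put $W=\langle\xi\rangle\langle\eta\rangle^N+\langle\xi\rangle^N\langle\eta\rangle$. Then $P/W$ and $P_j/W$ are regular, and $\sum_j|P_j|^2\sim W^2$. Hence
$$P=\sum_j\sigma_jP_j,\qquad\text{with }\ \sigma_j=\frac{P\,\overline{P_j}}{\sum_l|P_l|^2}\ \text{ regular}.$$
Regularity is symmetric in $\xi$ and $\eta$. So it remains to prove, for regular $\sigma$, that
$$\int\sigma[a,v]\,w\,dx\equiv0,\tag{12}$$
where $a$ is a component of $(U,\nabla U)$ and $v,w$ are components of $(\nabla^\beta U)_{|\beta|\le N}$.

**Step 2: bounds on the factors.** By (4) and (5), for $j=0,1,2$,
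$$\|\partial^ja\|_{n+2-j,\infty}\lesssim A,\qquad\|La\|_{n,\infty}\lesssim A^2,\qquad\|\partial^jv\|_{H^{-j}}\lesssim E.\tag{13}$$
By duality, multiplication by $f$ has norm $O(\|f\|_{W^{j,\infty}})$ on $H^{-j}$. We claim that
$$\|Lv-h^{\mu\nu}\partial_\mu\partial_\nu v\|_{H^{-1}}\lesssim AE,\qquad\text{and hence}\qquad\|Lv\|_{H^{-2}}\lesssim AE.\tag{14}$$
By (4), the first expression is $\nabla^\beta\mathcal O^1_2+[\nabla^\beta,h^{\mu\nu}]\partial_\mu\partial_\nu U$. Its first term is bounded by (5). For the commutator, write $\nabla^\beta=\partial_i\nabla^\gamma$ with $|\gamma|\le N-1$, so that
$$[\nabla^\beta,h]\partial^2U=\partial_i\big([\nabla^\gamma,h]\partial^2U\big)+(\partial_ih)\nabla^\gamma\partial^2U.$$
Both terms are $O(AE)$ in $H^{-1}$, the first by Moser's inequality and the second by the multiplication bound. This proves (14). The same bounds hold for $w$.

**Step 3: applying the identity.** Set $I(a,v,w)=\int B(a,v)\,w\,dx$. By (8), for arbitrary arguments,
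$$|I(f_1,f_2,f_3)|\lesssim\|f_1\|_{n,\infty}\|f_2\|_{H^{-i}}\|f_3\|_{H^{-j}},\qquad i,j\in\{0,1,2\},\ i+j\le2.\tag{15}$$
Multiply (6) by $w$ and integrate:
$$\int\sigma[a,v]\,w=\frac d{dt}\int\big(w\,\partial_t\mathcal N-\mathcal N\partial_tw-2J_0w\big)+\int\big(\mathcal N\,Lw+Rw+2J_\lambda\partial_\lambda w\big).$$
By (13)–(15), a term is harmless if at most two derivatives in total fall on $v$ and $w$, with $L$ counted as two. Thus the integral under $d/dt$ is $O(AE^2)$. All terms in the last integral are $O(A^2E^2)$ except two:
$$\int\sigma[a,v]\,w\equiv2I(\partial_\lambda a,Lv,\partial_\lambda w)+2I(\partial_\lambda a,\partial_\lambda v,Lw).$$

**Step 4: the cancellation.** Fix $\lambda$, write $(f,g)=I(\partial_\lambda a,f,g)$, and denote derivatives of $v,w$ by subscripts. Using (14) and (15), and then (9), we get
$$\begin{aligned}(Lv,w_\lambda)+(v_\lambda,Lw)&\equiv(h^{\mu\nu}v_{\mu\nu},w_\lambda)+(v_\lambda,h^{\mu\nu}w_{\mu\nu})\\&\equiv(h^{\mu\nu}v_{\mu\nu},w_\lambda)+(h^{\mu\nu}v_\lambda,w_{\mu\nu}).\end{aligned}\tag{16}$$
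Let $f,g$ be first derivatives of $v,w$, and let $h$ be one of the $h^{\mu\nu}$. Leibniz' rule gives
$$(h\,\partial_\mu f,g)+(hf,\partial_\mu g)=\delta_{\mu0}\frac d{dt}(hf,g)-\big((\partial_\mu h)f,g\big)-I(\partial_\mu\partial_\lambda a,hf,g).$$
The right side is $\equiv0$, by (15) with $i=j=1$. So we may integrate by parts three times:
$$(h^{\mu\nu}v_{\mu\nu},w_\lambda)\equiv-(h^{\mu\nu}v_\nu,w_{\mu\lambda})\equiv(h^{\mu\nu}v_{\nu\lambda},w_\mu)\equiv-(h^{\mu\nu}v_\lambda,w_{\mu\nu}).$$
Hence (16) is $\equiv0$, which proves (12). ∎

## 5. Free waves

Put
$$\omega=\tfrac12\min(d,3),\qquad K_p(t)=\langle t\rangle^{-\omega(1-2/p)},\qquad\ell(T)=\int_0^T\langle t\rangle^{-\omega}dt.$$
Thus $\ell$ is bounded if $d\ge3$. If $d=2$, then $\ell(T)\le1+\log T$ for $T\ge1$.

**Lemma 5.** *For $2\le p\le\infty$,*
$$\|e^{it\Lambda}f\|_{s,p}\lesssim K_p(t)\|f\|_{s+3,p'}.\tag{17}$$
*Also,*
$$\|e^{it\Lambda}f\|_{L^2(0,T;X^{m,\infty})}\lesssim\ell(T)^{1/2}\|f\|_{H^{m+3/2}}.\tag{18}$$
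*If $d=2$ and $\alpha>0$, there is a finite $p\ge6$ such that*
$$\|e^{it\Lambda}f\|_{L^2(0,\infty;X^{m,p})}\lesssim\|f\|_{H^N}+\|\langle x\rangle^\alpha f\|_{L^2}.\tag{19}$$

*Proof.* In (17) we may take $s=0$. Unitarity gives the case $p=2$, and all cases with $|t|\le1$. For $p=\infty$, use (3) with $d(\frac12-\frac1q)=\omega$. This is allowed because $(d+2)\omega/d<3$, and it suffices because $X^{0,1}\subset L^{q'}$ and $L^q\subset X^{0,\infty}$. Riesz–Thorin interpolation in $X^{0,p}=\ell^p(\mathbb Z^d;L^2([0,1]^d))$ gives the other values of $p$.

By (17) and Young's inequality,
$$\Big\|\int_0^Te^{-it\Lambda}\Lambda^{-3/2}g\,dt\Big\|_{L^2}^2\lesssim\int_0^T\!\!\int_0^T\frac{\|g(t)\|_{0,1}\|g(t')\|_{0,1}}{\langle t-t'\rangle^{\omega}}\,dt\,dt'\lesssim\ell(T)\|g\|^2_{L^2X^{0,1}}.$$
Duality gives (18).

For (19), normalize the right side to $1$. Fix $\psi\in C_c^\infty$ equal to $1$ near $0$. For $T\ge1$, put $f_1=\psi(x/T^{1/4})f$ and $f_2=f-f_1$. Both are bounded in $H^N$.

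The support of $f_1$ meets $O(T^{1/2})$ cubes, so $\|f_1\|_{m+3,1}\lesssim T^{1/4}$. Also $\|f_2\|_{L^2}\lesssim T^{-\alpha/4}$, so interpolation gives $\|f_2\|_{H^{N-1}}\lesssim T^{-\alpha/(4N)}$. Apply (17) to $f_1$ and (18) to $f_2$:
$$\|e^{it\Lambda}f\|_{L^2(T,2T;X^{m,\infty})}\lesssim T^{-1/4}+\ell(2T)^{1/2}T^{-\alpha/(4N)}\lesssim T^{-\delta}$$
for some $\delta>0$. The norm in $L^2(T,2T;X^{m,2})$ is $O(T^{1/2})$. By Hölder's inequality, the norm in $L^2(T,2T;X^{m,p})$ is therefore $O(T^{1/p-\delta(1-2/p)})$.

The exponent is negative for $p>2+1/\delta$, so we can sum over $T=1,2,4,\dots$. On $[0,1]$, use unitarity. ∎

## 6. The space-time estimate

For $6\le p\le\infty$, put
$$\theta=\frac{p+2}{p-2}\in[1,2],\qquad\rho=\frac{p-2}{p-4},$$
with $\theta=\rho=1$ when $p=\infty$. Let $\phi=(\partial_t+i\Lambda)u$. Since $u$ is real, Lemma 1 gives $\|\phi\|_{s,p}\sim\|U\|_{s,p}$.

**Proposition 6.** *With all time norms taken over $[0,T]$,*
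$$\|A_p\|_{L^2}\lesssim\|e^{it\Lambda}\phi(0)\|_{L^2X^{m,p}}+E(0)^2+\|K_p\|_{L^\rho}\|E\|_{L^\infty}^{3-\theta}\|A_p\|_{L^2}^\theta.\tag{20}$$

*Proof.* Up to a remainder $\mathcal O^1_3$, $F$ is a linear combination of products $av$ of components of $(U,\nabla U)$. Apply Lemma 2 with $\sigma=1$ to each product, and let $\mathcal N,R,J_\lambda$ denote the corresponding linear combinations. Set $Y=(\partial_t+i\Lambda)\mathcal N-2J_0$. Then
$$(\partial_t-i\Lambda)(\phi-Y)=\mathcal C:=R-2\partial_jJ_j-2i\Lambda J_0+\mathcal O^1_3.\tag{21}$$

By (4), $\mathcal N$, $\partial_t\mathcal N$ and $J_0$ are sums of terms $B(\mathcal O^3_1,\mathcal O^3_1)$. Using (10) with $s=N-3$, and then (5), we get
$$\|Y\|_{H^{N-2}}\lesssim AE,\qquad\|Y\|_{N-2,1}\lesssim E^2.\tag{22}$$
Since $B$ is now symmetric, $R$ and $J_\lambda$ are sums of terms $B(\mathcal O^3_1,\mathcal O^3_2)$. The same two inequalities give, for every $2\le p\le\infty$,
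$$\|\mathcal C\|_{N-2,p'}\lesssim A_q^2E,\qquad\frac2q=\frac12-\frac1p.\tag{23}$$

For $p\ge6$ we have $\frac2q=\frac\theta p+\frac{2-\theta}2$. Hölder's inequality thus gives $A_q^2\lesssim A_p^\theta E^{2-\theta}$. Recall that $N-2\ge m+3$. Duhamel's formula for (21), with (17), (22) and (23), yields
$$A_p(t)\lesssim A(t)E(t)+\|e^{it\Lambda}\phi(0)\|_{m,p}+K_p(t)E(0)^2+\int_0^tK_p(t-s)\,(A_p^\theta E^{3-\theta})(s)\,ds.$$
The first term on the right is absorbed, since $AE\le\delta_0A_p$. Now take the $L^2_t$ norm, using $K_p\in L^2(\mathbb R)$ and Young's inequality with $\frac1\rho+\frac\theta2=\frac32$. ∎

Equations (21) and (22), together with (23) for $p=2$, also give
$$\|e^{-it'\Lambda}\phi(t')-e^{-it\Lambda}\phi(t)\|_{L^2}\lesssim A(t)+A(t')+\int_t^{t'}A^2\,ds,\qquad t<t'.\tag{24}$$

## 7. Proof of the Theorem

By the local theory, an $H^N$ solution with $E<\delta_0$ on $[0,T]$ is a limit in $C([0,T];H^N)$ of $H^\infty$ solutions. So Proposition 4, (20) and (24) hold for it. The estimates (18) and (19) extend to our data by density.

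**Existence.** Take $p=\infty$ in cases (a) and (b), and take $p$ from (19) in case (c). Put $\mathsf E=\sup_{[0,T]}E$ and $\mathsf A=\|A_p\|_{L^2(0,T)}$. Since $A\le A_p$, Proposition 4 gives a constant $C\ge1$ such that
$$\mathsf E\le C(\varepsilon+\mathsf A\,\mathsf E).$$
Let $3C\varepsilon_0<\delta_0$. Suppose that $T<T_\varepsilon$ and that the solution exists on $[0,T]$ with
$$\mathsf E\le3C\varepsilon,\qquad\mathsf A\le\frac1{2C}.\tag{25}$$
This holds for small $T$. It implies $\mathsf E\le2C\varepsilon$, and it remains to improve the bound on $\mathsf A$.

In cases (a) and (b), (18) and (20) give
$$\mathsf A\lesssim\varepsilon\,\ell(T)^{1/2}+\varepsilon^2+\varepsilon^2\ell(T).$$
In case (a), $\ell$ is bounded. In case (b), $\varepsilon^2\ell(T)\le\varepsilon^2+\kappa$.

In case (c), $K_p\in L^\rho(\mathbb R)$, because $p$ is finite and so
$$\Big(1-\frac2p\Big)\rho=\frac{(p-2)^2}{p(p-4)}>1.$$
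Thus (19) and (20) give $\mathsf A\lesssim\varepsilon+\varepsilon^{3-\theta}\lesssim\varepsilon$.

In every case, $\mathsf A\le1/(4C)$ once $\varepsilon_0$ and $\kappa$ are small enough. Both bounds in (25) are strictly improved. By continuity and the local theory, the solution exists and satisfies (25) for all $T<T_\varepsilon$. Uniqueness follows from the local theory.

**Scattering.** In cases (a) and (c), $A\in L^2(0,\infty)$. Also $A$ is Lipschitz, because $\|\partial_tU\|_{H^{N-1}}\lesssim E\lesssim\varepsilon$. Hence $A(t)\to0$.

By (24), $e^{-it\Lambda}\phi(t)$ converges in $L^2$ to some $\phi_\infty$. It is bounded in $H^N$, so $\phi_\infty\in H^N$ and the convergence holds in $H^s$ for every $s<N$. The required free solution is $u^\infty=\Lambda^{-1}\operatorname{Im}(e^{it\Lambda}\phi_\infty)$. ∎
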